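# Fermionic Wigs for BTZ Black Holes in All Extended AdS₃ Supergravities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form, to all orders in the fermions, the wig of the rotating BTZ black hole in all seven families of extended $AdS_3$ Chern–Simons supergravity. The resummation is governed by one quartic polynomial, which is the same for every superalgebra and every number of supersymmetries. The solution is smooth across the horizon and allows for R-symmetry Wilson lines and for both spin structures. We derive its exact mass, angular momentum, R-charges and supercharges. The Killing spinor prescription leaves the boundary metric unchanged only for $osp(\mathcal N|2)$, and we give the compensating transformation for the other families.

## 1 Introduction

In [1] Gentile, Grassi and Mezzalira acted on the BTZ black hole [2] with a finite supersymmetry transformation whose parameter is a Killing spinor of empty $AdS_3$. The method goes back to Aichelburg and Embacher [3], and the resulting solution is called a *wig*. They worked in the $\mathcal N=2$ theory, where the iteration stops at second order in the bilinears, and repeated the computation in the Poincaré patch in [4]. To our knowledge this is the only three-dimensional theory for which the wig has been worked out.

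Chern–Simons supergravities on $AdS_3$ [5] come in seven families [6]. With $d$ supersymmetries in a chiral sector, the iteration can run to order $2d$ in the spinor, and each family has its own Fierz identities.

In the present paper we sum the series for all these theories at once. We prove that the adjoint action of the spinor on the gravitational $sl(2,\mathbb R)$ obeys a universal identity of degree eight, eq. (4.4). It gives the complete wig, (4.5)–(4.6), and leads to the exact charges, (5.7)–(5.8). For $\mathcal N=2$ we reproduce the first order of [1] and resolve a second-order disagreement between [1] and [4].

Several ingredients are known. The boundary conditions and surface charges are those of [6], and the boundary dynamics with holonomy is studied in [7]. Supercoset exponentials were written as power series in a matrix of bilinears in [8], and explicit coset representatives for orthosymplectic groups appear in [9, 10]. Cayley–Hamilton identities for supermatrices [11, 12] have a degree that grows with the size of the matrices, whereas ours has fixed degree. Our quaternionic notation, and the expectation of a quartic, come from Wolf spaces and their $D_4$ root subsystems [13, 14]. A Grassmann-valued spinor cannot be diagonalized, so we use the Jacobi identity in place of root theory. The gauge fixing in Section 5 is the Drinfeld–Sokolov procedure [15], whose result here is a classical form of the free field realization of [16].

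## 2 Extended $D=3$ $AdS$ Supergravity

The theory is specified by two superalgebras $\mathfrak g$ and $\bar{\mathfrak g}$, each equal to $sl(2,\mathbb R)$ or taken from the list [6]

$$osp(\mathcal N|2),\quad su(1,1|\mathcal N)_{\mathcal N\ne2},\quad psu(1,1|2),\quad osp(4^*|2\mathcal N),\quad D(2,1;\alpha),\quad G(3),\quad F(4).$$

Each of them decomposes orthogonally, with respect to an invariant form $\langle\,,\rangle$, as

$$\mathfrak g=\mathfrak s\oplus\mathfrak r\oplus\mathfrak p,\qquad \mathfrak s=sl(2,\mathbb R),\qquad [\mathfrak s,\mathfrak r]=0,\qquad \mathfrak p=\mathbb R^2\otimes V. \tag{2.1}$$

Here $\mathfrak r$ is the R-symmetry algebra and the odd part $\mathfrak p$ consists of $\mathfrak s$-doublets. We normalize

$$[H,E]=2E,\quad [H,F]=-2F,\quad [E,F]=H,\quad \langle E,F\rangle=1,\quad\langle H,H\rangle=2,$$

and write $\mathfrak g_j$ for the eigenspaces of $\mathrm{ad}\,H$, so that $\mathfrak p=\mathfrak g_{-1}\oplus\mathfrak g_1$. Checking each eigenspace gives

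$$[E,[E,y]]=-2\langle E,y\rangle E\qquad\text{for all } y\in\mathfrak g. \tag{2.2}$$

All coefficients lie in a finite Grassmann algebra and have the parity of their generator. Then $\mathfrak g$ is an ordinary Lie algebra over the even Grassmann numbers, with antisymmetric bracket and symmetric form, and no further signs appear.

The action is $S_{CS}[\mathcal A]-S_{CS}[\bar{\mathcal A}]$, and the equations of motion say that both connections are flat. We split $\mathcal A=A+\mathcal B+\psi$ according to (2.1). The vielbein, spin connection and metric are

$$e=\tfrac12(A-\bar A),\qquad \omega=\tfrac12(A+\bar A),\qquad ds^2=2\langle e,e\rangle. \tag{2.3}$$

We set the $AdS$ radius and $8G_N$ to one. On shell, supersymmetry acts as $\delta\mathcal A=d\Theta+[\mathcal A,\Theta]$ with $\Theta\in\mathfrak p$. The finite transformation is $\mathcal A\to g^{-1}\mathcal Ag+g^{-1}dg$ with $g=e^\Theta$. The two sectors are independent, so we display only the unbarred one. The model of [1] has $\mathfrak g=osp(2|2)$ and $\bar{\mathfrak g}=sl(2,\mathbb R)$.

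## 3 $AdS_3$ and BTZ Black Hole

We use ingoing coordinates, with $x=\phi-v$ and $\bar x=\phi+v$, and the radial gauge (see e.g. [17])

$$\mathcal A=b^{-1}(d+a\,dx)\,b,\qquad \bar{\mathcal A}=b\,(d+\bar a\,d\bar x)\,b^{-1},\qquad b=e^{-rE/2}. \tag{3.1}$$

The black hole with a constant Wilson line $\mu\in\mathfrak r$ is

$$a_{BTZ}=F+\mathcal LE+\mu,\qquad 4\mathcal L=M+J,\qquad 4\bar{\mathcal L}=M-J, \tag{3.2}$$

and its metric is

$$ds^2=-(r^2-M)\,dv^2+2\,dv\,dr-J\,dv\,d\phi+r^2d\phi^2 .$$

The spinor is a Killing spinor of a reference connection $\mathcal A_0$, of the form (3.1) with $a_0=F+\mathcal L_0E+\mu$. The equation $d\Theta+[\mathcal A_0,\Theta]=0$ is solved by $b^{-1}\Theta(x)b$, where

$$\Theta(x)=\epsilon-[E,D\epsilon],\qquad D^2\epsilon=\mathcal L_0\,\epsilon,\qquad D=\partial_x+\mathrm{ad}\,\mu,\qquad \epsilon\in\mathfrak g_{-1}. \tag{3.3}$$

Global $AdS_3$ has $\mu=0$, $\mathcal L_0=-\frac14$ and $\epsilon=\zeta_1\cos\frac x2+\zeta_2\sin\frac x2$. This is the choice made in [1].

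More generally, take a periodic or antiperiodic mode $e^{inx}$ on which $\mathrm{ad}\,\mu=im$, plus its conjugate. It solves (3.3) with $\mathcal L_0=-(n+m)^2$. The difference of the two connections lies in $\mathfrak s$:

$$\Delta=\mathcal A_{BTZ}-\mathcal A_0=\nu E\,dx,\qquad \nu=\mathcal L-\mathcal L_0. \tag{3.4}$$

The first-order gravitino is $\nu[E,\epsilon]\,dx$. For a black hole $\mathcal L\ge0$, so $\nu$ vanishes only if $\epsilon$ is a Killing spinor of the black hole itself. With that exception, the construction below gives a non-linear completion of every Fourier mode of the boundary gravitino.

## 4 Wig for General Superalgebra

Let $\theta=\mathrm{ad}\,\Theta$. The transformation $e^\Theta$ fixes $\mathcal A_0$, so the wig is the flat connection

$$\mathcal A=\mathcal A_0+e^{-\theta}\Delta. \tag{4.1}$$

This holds in any coordinates and frame, including those of [1]. We must therefore sum $e^{-\theta}$ on $\mathfrak s$.

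Let $m_k$ be the $3\times3$ matrix obtained by restricting $\theta^{2k}$ to $\mathfrak s$ and projecting back on $\mathfrak s$. We show below that

$$m_1=2s,\qquad m_2=8s^2+W,\qquad m_3=32s^3+10sW+\tfrac34C, \tag{4.2}$$

where $s=\frac14\langle\Theta,\Theta\rangle$ and $C$ are scalars and $W$ is symmetric and traceless. Define $\mathcal P(z)=z^4-p_1z^3+p_2z^2-p_3z+p_4$ by

$$p_1=8s,\quad p_2=16s^2-2W,\quad p_3=C-\tfrac83sW,\quad p_4=\tfrac19\left(2\,\mathrm{tr}W^2-3W^2\right). \tag{4.3}$$

**The identity.** *For every superalgebra of Section 2, every $\Theta\in\mathfrak p$ and every $y\in\mathfrak s$,*

$$\theta^8y-\theta^6(p_1y)+\theta^4(p_2y)-\theta^2(p_3y)+p_4y=0. \tag{4.4}$$

Before proving it we draw the consequences. Dividing the exponential series by $\mathcal P$ gives

$$\psi=-\sum_{k=0}^3\theta^{2k+1}(d_k\Delta),\qquad A+\mathcal B=\mathcal A_0+\sum_{k=0}^3\theta^{2k}(c_k\Delta), \tag{4.5}$$

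$$c_k=\operatorname*{Res}_{z=0}\frac{\mathcal P_k(z)}{\mathcal P(z)}\cosh\sqrt z,\qquad d_k=\operatorname*{Res}_{z=0}\frac{\mathcal P_k(z)}{\mathcal P(z)}\frac{\sinh\sqrt z}{\sqrt z}.$$

The polynomials $\mathcal P_k$ are defined by $\mathcal P(z)-\mathcal P(z')=(z-z')\sum_k\mathcal P_k(z)z'^k$. The $p_i$ commute and are nilpotent, so $1/\mathcal P$ is a finite Laurent polynomial.

The metric takes a simpler form. Let $z_1,\dots,z_4$ be the formal roots of $\mathcal P$. By (4.4), the $m_k$ obey the same recursion as the power sums $\sum_i z_i^k$. Newton's formulas and (4.3) give, for $k=0,1,2,3$, the power sums

$$4,\qquad 8s,\qquad 32s^2+4W,\qquad 128s^3+40sW+3C,$$

which equal $4m_k$. Hence $4m_k=\sum_iz_i^k$ for all $k$, and

$$\boxed{\;e=e_{BTZ}+\tfrac12(G-1)\Delta-\tfrac12(\bar G-1)\bar\Delta,\qquad G=\frac14\sum_{i=1}^4\cosh\sqrt{z_i}\;} \tag{4.6}$$

In the gauge (3.1) all fields are polynomial in $r$, so they are smooth across the future horizon.

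**Notation for the proof.** Complexify $\mathfrak s$ and choose a basis $T_A$ with $\langle T_A,T_B\rangle=-2\delta_{AB}$ which acts on $\mathfrak p$ by quaternion units, $I_AI_B=-\delta_{AB}+\varepsilon_{ABC}I_C$. For $y\in\mathfrak s\oplus\mathfrak r$ and $u\in\mathfrak p$ we write $yu=[y,u]$. Then $\theta y=-y\Theta$ and $\theta^2u=[u,\Theta]\Theta$.

We usually suppress triplet indices, and $W$ acts on them. We write $(y\times u)_C=\varepsilon_{ABC}\,y_Au_B$ and $[y\times y']_C=\varepsilon_{ABC}[y_A,y'_B]$. The operator $Ku=I\times u$ satisfies

$$((K+1)u)_A=-I_A\,(I_Bu_B). \tag{4.7}$$

Thus $K=2$ on triplets of the form $I_Aw$, and $K=-1$ on triplets with $I_Au_A=0$. Every triplet is a sum of these two kinds.

Set $R(u)=[u,\Theta]_{\mathfrak r}$, $Y_A=I_A\Theta$ and $\beta_A=R(Y_A)$. Invariance of the form and of the bracket gives, for $u,w\in\mathfrak p$ and $\rho\in\mathfrak r$,

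$$[u,w]_{\mathfrak s}=-\tfrac12\langle I_Au,w\rangle T_A,\qquad [I_Au,w]_{\mathfrak r}=[I_Aw,u]_{\mathfrak r},$$

$$R(I_A\rho\Theta)=\tfrac12[\rho,\beta_A],\qquad \langle I_A\rho\Theta,\Theta\rangle=\langle\rho,\beta_A\rangle,\qquad\langle\rho\Theta,\Theta\rangle=0. \tag{4.8}$$

In particular

$$\theta^2T=[Y,\Theta]=2sT+\beta. \tag{4.9}$$

With $u_0=\langle u,\Theta\rangle$ and $u_A=\langle I_Au,\Theta\rangle$, the Jacobi identity for $(u,\Theta,Y_A)$ reads

$$\beta_Au=I_AR(u)\Theta+R(I_Au)\Theta-2sI_Au+\tfrac12u_A\Theta+\tfrac12u_0Y_A+\varepsilon_{ABC}u_BY_C. \tag{4.10}$$

**Third and fourth order.** Put $u=Y_B$ in (4.10) and antisymmetrize in $A,B$. The result is $(K+1)\beta\Theta=6sY$. Therefore

$$\Upsilon:=\beta\Theta-2sY\quad\text{obeys}\quad K\Upsilon=-\Upsilon,\quad I_A\Upsilon_A=0,\quad \theta^2Y=4sY+\Upsilon. \tag{4.11}$$

Define

$$W_{AB}=-\tfrac12\langle\beta_A,\beta_B\rangle-4s^2\delta_{AB},\qquad \gamma=\tfrac12[\beta\times\beta]+4s\beta.$$

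By (4.8),

$$\langle I_B\Upsilon_A,\Theta\rangle=-2W_{AB},\qquad R(I_B\Upsilon_A)=\tfrac12\varepsilon_{ABC}\gamma_C. \tag{4.12}$$

The first relation and $I_A\Upsilon_A=0$ show that $W$ is traceless. The second and $\Upsilon=-K\Upsilon$ give $R(\Upsilon)=\gamma$. Hence

$$[\Upsilon,\Theta]=WT+\gamma. \tag{4.13}$$

**Fifth and sixth order.** Put $u=\Upsilon_B$ in (4.10) and antisymmetrize:

$$\beta\times\Upsilon=(K-1)\gamma\Theta+2s\Upsilon+2WY.$$

On the other hand, the definitions give

$$\beta\times Y=-K\beta\Theta=\Upsilon-4sY,\qquad \beta\times\Upsilon=\gamma\Theta-6s\Upsilon. \tag{4.14}$$

Comparing the two, $(2-K)\gamma\Theta=8s\Upsilon+2WY$. By (4.7) this means

$$\gamma\Theta=Z+\tfrac83s\Upsilon+\tfrac23WY,\qquad Z_A=I_A\Xi,\qquad \Xi=-\tfrac13I_B\gamma_B\Theta. \tag{4.15}$$

The spinor $\Xi$ commutes with $\Theta$. Indeed $R(\Xi)=-\frac16[\gamma_B,\beta_B]$ vanishes by the Jacobi identity, and $\langle I_A\Xi,\Theta\rangle=0$ because $\langle\gamma_B,\beta_C\rangle$ is symmetric. Define $C=\frac23\langle\Xi,\Theta\rangle$ and $\delta=R(Z)$. Then

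$$\theta^2\Upsilon=Z+\tfrac83s\Upsilon+\tfrac53WY,\qquad [Z,\Theta]=\tfrac34CT+\delta. \tag{4.16}$$

Since $\theta^{2k}T=[\theta^{2k-2}Y,\Theta]$, equations (4.9), (4.11), (4.13) and (4.16) prove (4.2).

We compute $U:=\theta^2Z$ in two ways, from (4.16) and from $Z=[T,\Xi]$ with $\theta\,\Xi=0$:

$$U=\tfrac34CY+\delta\Theta=2sZ+\beta\Xi. \tag{4.17}$$

**Seventh order.** This is the step at which the iteration closes. Let $\eta=\theta^2\beta$, so that

$$\eta=(4s^2+W)T+2s\beta+\gamma,\qquad \eta\Theta=(8s^2+\tfrac53W)Y+\tfrac{14}3s\Upsilon+Z.$$

Apply $\theta^3$ to $\gamma-4s\beta=\frac12[\beta\times\beta]$. By the Leibniz rule the right side becomes

$$[\theta^3\beta\times\beta]+3[\eta\times\theta\beta]=2\,\beta\times\eta\Theta-3[\eta\times\beta]\Theta.$$

Therefore

$$\big(\theta^2\gamma-4s\eta-3[\eta\times\beta]\big)\Theta+2\,\beta\times\eta\Theta=0. \tag{4.18}$$

For the first term, (4.8) and (4.15) give

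$$\theta^2\gamma=(\tfrac34C+4sW)T+\tfrac23W\beta+\tfrac83s\gamma+\delta,$$

$$[\gamma\times\beta]=-2R(K\gamma\Theta)=\tfrac43W\beta+\tfrac{16}3s\gamma-4\delta.$$

Moreover $[\eta\times\beta]=4s(\gamma-4s\beta)+[\gamma\times\beta]$. The bracket in (4.18) is thus

$$(\tfrac34C-16s^3)T+(40s^2-\tfrac{10}3W)\beta-\tfrac{88}3s\gamma+13\delta.$$

By (4.11), (4.15) and (4.17), its action on $\Theta$ is

$$13U-\tfrac{88}3sZ-(\tfrac{344}9s^2+\tfrac{10}3W)\Upsilon+(64s^3-9C-\tfrac{236}9sW)Y. \tag{4.19}$$

For the second term, define $Q_C=\varepsilon_{ABC}W_{AD}I_D\Upsilon_B$. Besides (4.14) we need

$$\beta\times Z=-KU+4sZ,\qquad \beta\times WY=2sWY-Q,$$

which follow from (4.17) and (4.11). Then

$$2\,\beta\times\eta\Theta=-2KU+\tfrac{52}3sZ-\tfrac{136}9s^2\Upsilon-\tfrac{10}3Q+(\tfrac{116}9sW-64s^3)Y. \tag{4.20}$$

Adding (4.19) and (4.20),

$$(13-2K)U=12sZ+9CY+\tfrac{160}3s^2\Upsilon+\tfrac{40}3sWY+\tfrac{10}3(W\Upsilon+Q).$$

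The triplets $Z$ and $Y$ have $K=2$. The triplets $\Upsilon$, $WY$ and $W\Upsilon+Q$ have $K=-1$, the last because $I_AQ_A=-W_{AB}I_A\Upsilon_B$. Dividing by $9$ and $15$ respectively,

$$\theta^2Z=\tfrac43sZ+(C+\tfrac89sW)Y+(\tfrac{32}9s^2+\tfrac13W)\Upsilon+\tfrac29\left(Q-\tfrac12W\Upsilon\right). \tag{4.21}$$

**Eighth order.** In (4.21), substitute $\Upsilon=(\theta^2-4s)Y$ and $Z=(\theta^2-\frac83s)\Upsilon-\frac53WY$ everywhere except in the last bracket. This gives

$$(\theta^6-p_1\theta^4+p_2\theta^2-p_3)\,Y=\tfrac29\left(Q-\tfrac12W\Upsilon\right). \tag{4.22}$$

A traceless symmetric matrix satisfies $\varepsilon_{ABC}\,\varepsilon_{DEF}W_{AD}W_{BE}=(2W^2-\mathrm{tr}W^2)_{CF}$. Together with (4.12), this yields

$$[Q,\Theta]=(2W^2-\mathrm{tr}W^2)\,T+\tfrac12W\gamma.$$

By (4.13), $\theta$ therefore maps the right side of (4.22) to $p_4T$. Applying $\theta$ to the left side and using $\theta Y=-\theta^2T$ gives (4.4). ∎

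The proof also applies to the ordinary Lie algebra $so(4,4)$, where $\Theta$ can be diagonalized with entries $t_1,\dots,t_4$. This provides an independent check. On the first eigenvector of $W$, the roots are $(t_1\pm t_2)^2$ and $(t_3\pm t_4)^2$. The other two eigenvalues of $W$ differ by $3(t_1^2-t_2^2)(t_3^2-t_4^2)$, so the product of the roots is indeed $p_4$.

**The orthosymplectic case.** In the defining representation of $osp(\mathcal N|2)$, let $\vartheta$ be the $2\times\mathcal N$ block of $\Theta$. The matrix $\vartheta\vartheta^T$ is antisymmetric, so the $2\times2$ block of $\Theta^2$ is $s$ times the identity. It follows that $\theta^3y=4s\,\theta y$ on $\mathfrak s$. Hence $\Upsilon$, $W$ and $C$ vanish, and $\mathcal P=z^2(z-4s)^2$. For every $\mathcal N$,

$$\mathcal A=\mathcal A_0+\cosh^2\!\sqrt s\;\Delta+\frac{\sinh2\sqrt s}{2\sqrt s}\,[\Delta,\Theta]+\frac{\sinh^2\!\sqrt s}{2s}\,[[\Delta,\Theta],\Theta]_{\mathfrak r}. \tag{4.23}$$

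In the frame of [1], with lapse $N$ and $f^2=r^2+1$, the components of $\Delta$ are

$$\Delta^0=(N-f)(dt-d\phi),\qquad \Delta^1=\Big(\frac1N-\frac1f-\frac J{2r^2N}\Big)dr,\qquad \Delta^2=-\frac J{2r}(dt-d\phi).$$

With $s=\mathbf B_2/4$, eq. (4.6) reproduces the first-order metric of [1]. For $f=r$ it gives, at second order, $g_{tt}^{[2]}=\frac1{192}(7M-10r^2+10rN)\mathbf B_2^2$, in agreement with eq. (3.9) of [4].

The second order of [1] corresponds to $G=1+s+s^2/4$ instead of $1+s+s^2/3$. The difference comes from the $U(1)$ coupling in the covariant derivative, which in [1] is half that of [4]. The vielbein and the gauge field each contribute $\frac13s\,\psi^{[1]}$ to $\psi^{[2]}$, and halving the second contribution turns $s^2/3$ into $s^2/4$.

## 5 Conserved Charges

The boundary conditions of [6] require

$$a=F+\mathcal L(x)E+\Psi(x)+B(x),\qquad \Psi\in\mathfrak g_1,\quad B\in\mathfrak r. \tag{5.1}$$

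Up to normalization, the R-charges and supercharges are the Fourier modes of $B$ and $\Psi$. The mass and angular momentum, including the Sugawara term, are given by

$$M_{tot}+J_{tot}=\frac2\pi\oint\mathcal T\,dx,\qquad \mathcal T=\tfrac12\langle a,a\rangle,$$

and by the barred expression for $M_{tot}-J_{tot}$.

The wig has $a=a_0+\nu X$ with $X=e^{-\theta}E$, which is known from (4.5). We decompose it as

$$a=\Omega F+\chi+hH+j+\nu X_1+\ell E,\qquad \chi=\nu X_{-1},\quad j=\mu+\nu X_{\mathfrak r},$$

$$\Omega=1+\nu\langle E,GE\rangle,\qquad \sigma:=\langle a_0,X\rangle. \tag{5.2}$$

The boundary metric is $\Omega\bar\Omega\,dx\,d\bar x$.

For $osp(\mathcal N|2)$, eq. (4.23) is already of the form (5.1). No other superalgebra has this property for all $AdS_3$ Killing spinors. To see this, note that the lowest term of $\Omega-1$ is $\frac\nu{24}\langle\rho,\rho\rangle$, with $\rho=[[E,\epsilon],\epsilon]$. Let $\mathcal R$ be the bilinear form on $\Lambda^2V$ induced by the bracket $\Lambda^2V\to\mathfrak r$. The Jacobi identity, eq. (2.10) of [6], fixes the part of $\mathcal R$ symmetric in one index from each pair, and fixes it to the value it has for $osp(V|2)$. So $\mathcal R$ differs from the orthosymplectic form by a four-form, and $\langle\rho,\rho\rangle$ is proportional to this four-form evaluated on $\epsilon$. If the four-form vanishes, $\mathcal R$ is nondegenerate. Then $\mathfrak r=so(V)$ and $\mathfrak g=osp(V|2)$.

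In general we restore (5.1) by a super-Weyl transformation, which leaves the boundary coordinates fixed:

$$g=e^{wH}e^{\xi}e^{(h+w')E},\qquad w=-\tfrac12\ln\Omega,\qquad \xi=\Omega^{-1/2}[\chi,E]. \tag{5.3}$$

The first factor sets the coefficient of $F$ to one. The second removes $\chi$, because $\Omega^{-1/2}\chi=-[F,\xi]$. Up to a multiple of $E$, it turns $F-[F,\xi]$ into

$$F-\tfrac12[[F,\xi],\xi]-\tfrac13[[[F,\xi],\xi],\xi],$$

where $[[F,\xi],\xi]$ is orthogonal to $H$ and so lies in $\mathfrak r$. The third factor removes $H$. Each factor changes $\frac12\langle a,a\rangle$ by $\langle a,g'g^{-1}\rangle+\frac12\langle g'g^{-1},g'g^{-1}\rangle$. Collecting terms,

$$\begin{aligned}
B&=j+\frac1{2\Omega}[\chi,[\chi,E]],\\
\Psi&=\nu\,\Omega^{1/2}X_1+\xi'+(h+w')\,\xi+\tfrac13[j+2B,\xi],\\
\mathcal T&=\tfrac12\langle a,a\rangle+2hw'+w'^2+h'+w''+\frac1{2\Omega}\langle E,[\chi,\chi']\rangle.
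\end{aligned} \tag{5.4}$$

These expressions simplify. Since $e^{-\theta}$ is an automorphism preserving the form, $\langle X,X\rangle=0$ and $X$ obeys (2.2). The $\mathfrak r$-component of that identity with $y=E$ is

$$[\chi,[\chi,E]]=-2\nu(\Omega-1)X_{\mathfrak r}. \tag{5.5}$$

The Killing spinor equation gives $X'=-[a_0,X]-e^{-\theta}H$. Pairing it with $E$ and using the symmetry of $G$, we find $h=-\Omega'/4$. Bracketing it with $X$ and using (2.2), we find $[X,X']=2(1-\sigma)X$. The $F$-component of this last equation is

$$\langle E,[\chi,\chi']\rangle=2\nu(1-\sigma)(\Omega-1)+\tfrac12(\Omega-1)\Omega''-\tfrac12\Omega'^2. \tag{5.6}$$

We insert (5.5), (5.6) and $\frac12\langle a,a\rangle=\frac12\langle a_0,a_0\rangle+\nu\sigma$ into (5.4). The result is

$$B=\mu+\frac{\nu X_{\mathfrak r}}\Omega,\qquad \mathcal T=\mathcal L+\tfrac12\langle\mu,\mu\rangle+\nu\,\frac{\sigma-1}\Omega-\tfrac34(\ln\Omega)''. \tag{5.7}$$

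Therefore, in every theory and to all orders,

$$\boxed{\;M_{tot}+J_{tot}=M+J+2\langle\mu,\mu\rangle+\frac{2\nu}\pi\oint\frac{\sigma-1}{1+\nu\langle E,GE\rangle}\,dx\;} \tag{5.8}$$

and likewise for $M_{tot}-J_{tot}$. For $\mu=0$ we have $\sigma=\langle a_0,GE\rangle$, so the mass and angular momentum are determined by the matrix $G$ alone.

For $osp(\mathcal N|2)$ and the Killing spinors of global $AdS_3$, $s$ is constant and (5.8) becomes

$$1+M_{tot}+J_{tot}=(1+M+J)\cosh^2\!\sqrt s. \tag{5.9}$$

For the model of [1] this gives

$$M_{tot}-M=J_{tot}-J=(1+M+J)\left(\tfrac18\mathbf B_2+\tfrac1{96}\mathbf B_2^2\right).$$

The coefficient $\frac1{96}$ agrees with [4] and replaces the $\frac1{128}$ of [1].

The R-charge and the supercharges are non-zero already in that model, since $B\propto[[E,\epsilon],\epsilon]$ has non-zero mean and $\Psi\propto[E,\epsilon]$. The electric charge that vanishes in [1] is the flux of the field strength, whereas the Chern–Simons charge is $\oint B$. The supercharges exist because they need only asymptotic Killing spinors.

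Finally we consider the horizon. The total transformation from the black hole to the wig is $e^\Lambda$ with $\Lambda$ nilpotent and globally defined. Replace $\Lambda$ by $\lambda(r)\Lambda$, where $\lambda=0$ near the horizon and $\lambda=1$ at large $r$. The new solution differs from the wig by a gauge transformation that is trivial at infinity, and near the horizon it is the bald black hole.

A correction to the entropy read off from the wig metric (one is reported in [4]) is therefore gauge dependent. The conjugacy class of the holonomy, which fixes the temperature and the entropy, is unchanged. In this sense extremality is never lifted, as was expected in [1] for $M=J$. The relation between the charges can nevertheless shift: for $M=-J$, eq. (5.9) gives $M_{tot}+J_{tot}=\sinh^2\!\sqrt s$.

We have thus summed the BTZ wig, with its charges, in every extended $AdS_3$ Chern–Simons supergravity. The results are classical and Grassmann valued, and we do not assign expectation values to the bilinears. The spinor must also solve (3.3) for some reference connection. A parameter with arbitrary dependence on the boundary point would require the analogue of (4.4) on all of $\mathfrak p$, which we have not derived.
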